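# Gaussian extremality of the smallest singular values for arbitrary independent and identically distributed rows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider square random matrices whose rows are independent copies of a random vector with second moment matrix at most the identity, and are otherwise arbitrary. It is shown that their smallest singular values are asymptotically stochastically no larger than those of a Gaussian matrix, so Edelman's law is the exact upper envelope over all row distributions. The proof rests on a limit theorem for the projection of a new row onto the orthogonal complement of the sample, which needs neither independent coordinates nor concentration. An application to least squares is given.

## 1. Introduction

The smallest singular value of a random matrix governs the stability of linear systems and the variance of least squares when there are as many predictors as observations. Its study goes back to von Neumann and Goldstine (1947). For an $n\times n$ matrix $G_n$ of independent standard normal variables, Edelman (1988) proved that

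$$
P\{\sqrt n\,\sigma_1(G_n)\ge t\}\to e^{-t-t^2/2},\qquad t>0, \tag{1.1}
$$

where $\sigma_1$ denotes the smallest singular value.

Much subsequent work has asked how large $\sigma_1$ can be in other ensembles. For i.i.d. sub-Gaussian entries, Rudelson and Vershynin (2008) bounded the probability in (1.1) by a multiple of $t^{-1}\log t$ plus an exponentially small term, and Nguyen and Vu (2018) obtained a bound $Ce^{-ct}$. Tatarko (2018) needed only a finite variance for the bound $C(t^{-1/2}+n^{-1/2})$, and expected that $t^{-1/2}$ could be improved. Polavarapu and Fernandez (2026) treated intermediate singular values under second moment and anti-concentration assumptions. The work closest to ours is that of Tao and Vu (2010), who extended (1.1), and the joint limit of the smallest few singular values, to independent entries with a moment of high order. Li, Litvak and Yu (2026) established the order $n^{-1/2}$ in a combinatorial model with dependent entries. For general i.i.d. rows, Gregoratti and Maran (2020) showed that $P(\sigma_1<\epsilon)$ is at least linear in $\epsilon$ near zero.

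The rows of a data matrix are often independent, but the entries within a row rarely are. Dependence can certainly make $\sigma_1$ smaller than in (1.1). The results above leave open whether it can make $\sigma_1$ larger and, if so, by how much. In this article we show that it cannot. Over all distributions of a row $X$ with $E(XX^T)\le I_n$,

$$
\lim_{n\to\infty}\ \sup\ P\{\sqrt n\,\sigma_1\ge t\}=e^{-t-t^2/2}. \tag{1.2}
$$

Our treatment departs from earlier ones in three respects. First, there is no independence, small-ball, thin-shell or higher moment condition on a row, and its distribution may change arbitrarily with $n$. Second, the bound is exact for each $t$ and extends jointly to any fixed number of singular values. Third, we identify the limiting shape of the projection of a new row onto the orthogonal complement of the sample. Tao and Vu (2010) handled this projection with a Berry–Esseen theorem for sums of independent variables. No such sum is available here, and yet the projection is asymptotically a Gaussian scale mixture or degenerate.

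The model is described in Section 2. Section 3 gives the limit theorem for projections, and Section 4 gives its consequences for singular values. Least squares is considered in Section 5 and Section 6 contains a discussion. All proofs are in the Appendix.

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms of a matrix, and $P_H$ for the projection onto a subspace $H$. Singular values $\sigma_1\le\sigma_2\le\cdots$ are listed in increasing order and eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ in decreasing order. Inequalities between symmetric matrices are in the positive semidefinite sense. The Wasserstein distance of order one is $d$, and $\cos(y,y')$ is the cosine of the angle between two vectors. Hyperplanes pass through the origin.

## 2. Model

### 2.1. Random design

Let $\mathcal D_n$ be the set of distributions $\mu$ on $\mathbb R^n$ with $\int xx^T\,d\mu\le I_n$. It contains every isotropic distribution. Let $\mathcal D_n^\circ\subset\mathcal D_n$ consist of the distributions that give mass zero to each hyperplane. Throughout, $A$ is the $n\times n$ matrix whose rows $X_1,\dots,X_n$ are independent draws from $\mu$.

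The Gaussian matrix is our benchmark. For each fixed $r$, the vector $(\sqrt n\,\sigma_i(G_n))_{i\le r}$ converges in distribution to $(\zeta_1,\dots,\zeta_r)$, the first $r$ terms of a sequence of positive random variables [Ramírez and Rider (2009)]. The distribution of $\zeta_1$ is given by (1.1).

### 2.2. Residual subspace

Fix $s\ge1$ and let $\mu\in\mathcal D_n^\circ$. The *residual subspace* $V$ is the orthogonal complement of $n-s$ of the rows. It has dimension $s$ with probability one. We identify it with $\mathbb R^s$ through an orthonormal basis determined by those rows, and let $\pi$ be the conditional distribution, given those rows, of $P_VX$ for a new observation $X\sim\mu$. Then $\pi$ is a random element of $\mathcal D_s$.

**Definition 2.1.** The class $\mathcal K_s$ consists of the distributions on $\mathbb R^s$ with finite first moment that are either carried by a hyperplane or equal to the distribution of $\omega\Sigma^{1/2}g$. Here $\Sigma\ge0$ is a fixed matrix, $g\sim N(0,I_s)$, and $\omega\ge0$ is a scalar independent of $g$.

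This class is preserved by rotation, by scaling and by mixing with the point mass at zero. It is closed for $d$, as can be seen by normalizing $\operatorname{tr}\Sigma=1$ and extracting subsequences. The class $\mathcal K_1$ is the class of integrable Gaussian scale mixtures.

## 3. Limiting projections

### 3.1. Theoretical results

**Proposition 3.1.** *For each fixed $s$,*

$$
\sup_{\mu\in\mathcal D_n^\circ}E\,d(\pi,\mathcal K_s)\to0\qquad\text{as }n\to\infty .
$$

When $s=1$, this says that the signed distance from a new observation to the hyperplane spanned by $n-1$ others is close in conditional distribution to a Gaussian scale mixture, whatever $\mu$ may be.

Conclusions of this kind are familiar for uniformly random directions [Diaconis and Freedman (1984), Dasgupta, Hsu and Verma (2006), Dümbgen and Del Conte-Zerial (2013)]. Here the directions are determined by the data and can be far from uniform. For instance, if $\mu$ is concentrated near two orthogonal subspaces, $V$ typically lies near one of them.

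### 3.2. Choice of dimension

The proof passes through an intermediate dimension. For $\nu$ on a $k$-dimensional space, with no atom at zero, define the *collision index*

$$
c(\nu)=k\,E\cos^4(Y,Y'),
$$

where $Y$ and $Y'$ are independent draws from $\nu$. It is of order $1/k$ for a spherical distribution and equals 1 for the uniform distribution on the coordinate axes. The first lemma shows that a small collision index can always be reached by conditioning on part of the sample.

**Lemma 3.1.** *Fix $s$, $k_0$ and $\epsilon,\delta\in(0,1)$. For each $\mu\in\mathcal D_n^\circ$ and large $n$ there are a $\sigma$-field $\mathcal F$ and an $\mathcal F$-measurable subspace $H\supseteq V$, of dimension $k\ge k_0$, with the following property. Let $\mathcal A=\{x:|P_Hx|>\epsilon\}$, and let $\nu$ be the image of $\mu(\cdot\mid\mathcal A)$ under $P_H$. Outside an event in $\mathcal F$ whose probability tends to zero uniformly in $\mu$, either*

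(i) *$\mu(\mathcal A)<\epsilon$, or*

(ii) *$\mu(\mathcal A)\ge\epsilon$, $c(\nu)\le\delta$ and, given $\mathcal F$, $V$ is the orthogonal complement in $H$ of $k-s$ independent draws from $\nu$.*

Projecting out one observation in dimension $j$ removes on average at least a fraction $1/j$ of the squared length of another. This is the bound of Welch (1974). On the logarithmic scale collisions remove more, and if they did so in every dimension nothing would be left.

**Lemma 3.2.** *Let $k\to\infty$ along a sequence, with $\nu_k\in\mathcal D_k^\circ$ and $c(\nu_k)\to0$. Let $\pi$ be formed from $k-s$ independent draws from $\nu_k$. Then $E\,d(\pi,\mathcal K_s)\to0$.*

Lemma 3.2 is the main step. We condition on a partition of the sample space that can be described with $o(k)$ bits, chosen as in the weak regularity lemma of Frieze and Kannan (1999). The error in the identity of Stein (1972) is then governed by a vector that can be recovered from a very noisy copy of the projection direction. Such vectors form a small set, and on that set the residual subspace sees no error. This makes $\pi$ a mixture of centered normal distributions. Exchangeability of the rows then forces their covariance matrices to be proportional.

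Bounding the size of a family by decoding from a degraded copy follows Katz and Trevisan (2000). The use of a small set of gradients is in the spirit of Eldan (2018), and the duality argument is of the type surveyed by Gowers (2010).

## 4. Smallest singular values

### 4.1. Theoretical results

Call $K\subset[0,\infty)^r$ *decreasing* if lowering the coordinates of a point of $K$, while keeping them nonnegative, gives another point of $K$. We use the convention $1/0=\infty$.

**Proposition 4.1.** *For each fixed $r$ and each compact decreasing set $K\subset[0,\infty)^r$,*

$$
\limsup_{n\to\infty}\ \sup_{\mu\in\mathcal D_n}P\Big\{\Big(\frac1{n\sigma_i^2(A)}\Big)_{i\le r}\in K\Big\}\le P\{(\zeta_i^{-2})_{i\le r}\in K\}.
$$

Taking $K=[0,t^{-2}]$, and using (1.1) for the reverse inequality, gives the result announced in (1.2).

**Corollary 4.1.** *For every $t>0$,*

$$
\lim_{n\to\infty}\ \sup_{\mu\in\mathcal D_n}P\{\sqrt n\,\sigma_1(A)\ge t\}=e^{-t-t^2/2}.
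$$

To pass from Proposition 3.1 to Proposition 4.1 we use the device of Tao and Vu (2010) of sampling a few columns of $A^{-1}$. Those columns can be arbitrarily long in our setting. The next lemma shows that a typical one is bounded on the event that concerns us.

**Lemma 4.1.** *Let $R_1,\dots,R_n$ be the columns of $A^{-1}$. For each $t>0$,*

$$
\lim_{L\to\infty}\limsup_{n\to\infty}\sup_{\mu\in\mathcal D_n^\circ}P\{\sqrt n\,\sigma_1(A)\ge t,\ |R_1|>L\}=0 .
$$

### 4.2. Examples

Three examples mark the limits of these results.

*Scale mixtures.* If $X=\omega g$, with $g\sim N(0,I_n)$ and an independent $\omega>0$ satisfying $E\omega^2=1$, then $\pi$ is the corresponding scale mixture. Thus mixtures cannot be replaced by normal distributions in Proposition 3.1.

*Coordinate axes.* If $X$ is uniform on $\{\pm\sqrt n\,e_1,\dots,\pm\sqrt n\,e_n\}$, then $A$ is singular except with probability $n!/n^n$. Hence there is no distribution-free lower bound on $\sigma_1$. When $A$ is nonsingular, $\sqrt n\,\sigma_1=n$. Consequently, a Gaussian tail bound cannot hold uniformly in $t$ and $n$.

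*Different distributions.* The deterministic rows $X_i=e_i$ are independent and satisfy the moment bound, while $\sigma_1=1$. Identical distribution is therefore essential.

## 5. Least squares application

Consider a linear regression with $n$ observations, $n$ predictors and design matrix $A$. Suppose that, given $A$, the errors are centered and uncorrelated with unit variance. Let the predictor vector have any finite nonsingular second moment matrix $\Omega$. Given the design, the excess prediction risk of least squares is $\mathcal E_n=\operatorname{tr}\{\Omega(A^TA)^{-1}\}$, which we take to be infinite if $A$ is singular.

**Corollary 5.1.** *For every $x>0$, with the supremum taken over all such predictor distributions,*

$$
\limsup_{n\to\infty}\ \sup\ P(\mathcal E_n\le nx)\le P\Big(\sum_{i\ge1}\zeta_i^{-2}\le x\Big).
$$

This follows by standardizing to $\Omega=I_n$, applying Proposition 4.1 with $K=\{z\ge0: z_1+\cdots+z_r\le x\}$, and letting $r\to\infty$. The peak in prediction risk at the interpolation threshold is thus present for every distribution of the predictors, and is asymptotically no lower than for Gaussian predictors.

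## 6. Discussion

### 6.1. Rates

Our conclusions hold for fixed $t$, $r$ and $s$. The proof uses compactness and gives no useful rate, so it does not replace the finite-sample bounds cited in Section 1 when $t$ grows with $n$. The best distribution-free tail in that range remains to be determined.

### 6.2. Other ensembles

We treated real square matrices. We expect analogous statements for complex matrices and for rectangular matrices whose dimensions differ by a fixed number, but have not proved them.

## Appendix: Proofs

### A.1. Proof of Lemma 3.1

We use the $n-s$ rows one at a time. This produces subspaces $\mathbb R^n=H_n\supset H_{n-1}\supset\cdots\supset H_s=V$, and time is indexed by the decreasing dimension $j$. Put

$$
P_j=P_{H_j},\qquad \mathcal A_j=\{x:|P_jx|>\epsilon\},\qquad p_j=\mu(\mathcal A_j).
$$

At time $j$ an unused row is *live* if it lies in $\mathcal A_j$ and *dead* otherwise. The time is *clean* if all unused rows are live. At a clean time we use the unused row of least index. At other times we use the dead row of least index.

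Let $\mathcal F_j$ record the history of the procedure, including the indices and values of all used and dead rows. The sets $\mathcal A_j$ shrink with time. By induction, given $\mathcal F_j$, the live rows are independent with distribution $\mu(\cdot\mid\mathcal A_j)$.

*Few times are unclean.* Let $a_j$ be the number of live rows. Set $a'=a_j-1$ at a clean time and $a'=a_j$ otherwise. Given $\mathcal F_j$ and the row used, $a_{j-1}$ is binomial with parameters $a'$ and $p_{j-1}/p_j$. Hence

$$
E\{p_{j-1}/(a_{j-1}+1)\mid\mathcal F_j\}\le p_j/(a'+1).
$$

Since $a_j=j-s$ at clean times, it follows that

$$
N_j=p_j\,\frac{j-s+1}{a_j+1}\prod_{i>j,\ i\text{ unclean}}\frac{i-s+1}{i-s}
$$

is a nonnegative supermartingale, with $EN_n\le1$. The maximal inequality gives $E\log^+\max_jN_j\le1$. Also $N_j\ge p_j\prod(1+1/i)$, with the product over the same $i$. Therefore

$$
E\sum_{i\text{ unclean},\ p_i\ge\epsilon}\frac1i\le3+2\log(1/\epsilon). \tag{A.1}
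$$

*A potential.* Choose $\gamma>0$ so small that $w=\epsilon^2/(\epsilon^2+\gamma^2)$ satisfies $w+w^2\delta/2\ge1+\delta/4$. Define

$$
\Psi_j=\int\log(1+|P_jx|^2/\gamma^2)\,d\mu(x),\qquad\Phi_j=\Psi_j/\log j .
$$

Splitting the integral over $\mathcal A_j$ and its complement and using Jensen's inequality gives $\Psi_j\le p_j\log j+2/\gamma^2$. Always $\Psi_{j-1}\le\Psi_j$.

Let $\nu_j$ be the image of $\mu(\cdot\mid\mathcal A_j)$ under $P_j$. At a clean time, the row used has projection $Y'\sim\nu_j$. For $x\in\mathcal A_j$, the integrand in $\Psi_j$ decreases by at least

$$
-\log(1-w\cos^2)\ge w\cos^2+\tfrac12w^2\cos^4,\qquad\cos=\cos(P_jx,Y').
$$

For independent $Y,Y'\sim\nu_j$ we have $E\cos^2(Y,Y')=\|E(YY^T/|Y|^2)\|_F^2\ge1/j$. Thus, at a clean time with $c(\nu_j)>\delta$,

$$
E(\Psi_j-\Psi_{j-1}\mid\mathcal F_j)\ge p_j(1+\delta/4)/j .
$$

Next,

$$
\Phi_{j-1}-\Phi_j=\frac{\Psi_{j-1}-\Psi_j+\Phi_j\log\{j/(j-1)\}}{\log(j-1)} .
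$$

Enlarge $k_0>s+3$ so that $\Phi_j\log\{j/(j-1)\}\le p_j(1+\delta/8)/j$ whenever $j>k_0$ and $p_j\ge\epsilon$. Let $k$ be the first time $j$ at which $p_j<\epsilon$, or $j$ is clean with $c(\nu_j)\le\delta$, or $j=k_0$. For $j>k$,

$$
E(\Phi_{j-1}-\Phi_j\mid\mathcal F_j)\le-\frac{\epsilon\delta}{8j\log j}+\frac2j\,1\{j\text{ unclean}\}.
$$

We have $\Phi_k\ge0$, and $\Phi_n$ is bounded. Summing and using (A.1) shows that

$$
P(k=k_0)\sum_{k_0<j\le n}\frac1{j\log j}
$$

is bounded uniformly in $n$ and $\mu$. The series diverges, so $P(k=k_0)\to0$. Take $H=H_k$ and $\mathcal F=\mathcal F_k$. ∎

### A.2. Proof of Lemma 3.2

Write $\nu=\nu_k$, and let $Y_1,\dots,Y_{k-s}$ be the sample defining $V$. We use $\nu(f)$ and $\nu(f\mid\mathcal B)$ for integrals and conditional expectations over a new observation, with the sample held fixed. The norm of a function is that of $L^2(\nu)$.

For $R\ge1$, replace each observation $Y$ by $R^{-1/2}Y\min\{1,(Rk)^{1/2}/|Y|\}$. This changes neither $V$ nor $c(\nu)$. Apart from the scale factor $R^{-1/2}$, it moves $\pi$ by at most $(s/R)^{1/2}$, by the Cauchy–Schwarz and Markov inequalities. As $R$ is arbitrary, we may assume that $|Y|^2\le k$. Then $\varrho=\langle Y,Y'\rangle/k$ satisfies

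$$
|\varrho|\le1,\qquad kE\varrho^2\le1,\qquad kE\varrho^4\le c(\nu),\qquad kE|\varrho|^3\le c(\nu)^{1/2}. \tag{A.2}
$$

Call a uniformly bounded sequence of deterministic subsets of Hilbert spaces *small* if, for each $\epsilon>0$, its $\epsilon$-covering numbers are $e^{o(k)}$. Images of small sets under contractions are small. So are their convex hulls, because a convex combination of points of the unit ball is within $q^{-1/2}$ of an average of $q$ of them [Maurey's lemma; see Pisier (1981)].

**Step 1: The residual subspace avoids small sets.** Let $\mathcal Z=\{\nu(fy):|f|\le1\}$, with $f$ real. This is a compact convex subset of the unit ball, and $\max_{b\in\mathcal Z}\langle b,v\rangle=\nu(|\langle y,v\rangle|)$. We claim that

$$
\sup_{b\in\mathcal S}|P_Vb|\to0\quad\text{in probability, for every small }\mathcal S\subset\mathcal Z. \tag{A.3}
$$

By a union bound over a net, it suffices to show that $P(|P_Vb|>\epsilon)\le e^{-\kappa k}$ for large $k$, uniformly in $b=\nu(fy)\in\mathcal Z$, with $\kappa=\kappa(\epsilon)>0$.

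Let $P_j$ project onto the orthogonal complement of the first $k-j$ observations, and suppose that $|P_jb|>\epsilon$. For the next observation $Y$, put $z=\langle Y,P_jb\rangle$. Conditionally on the past, $Ez^2\le1$ and $E|z|\ge E\{f(Y)z\}=|P_jb|^2>\epsilon^2$. The Paley–Zygmund and Markov inequalities give

$$
P(|z|\ge\epsilon^2/2)\ge\epsilon^4/4,\qquad P(|P_jY|^2>8j/\epsilon^4)\le\epsilon^4/8 .
$$

Hence, with conditional probability at least $\epsilon^4/8$,

$$
|P_jb|^2-|P_{j-1}b|^2=z^2/|P_jY|^2\ge\epsilon^8/(32j).
$$

Call step $j$ successful if this inequality holds or if $|P_jb|\le\epsilon$. Fix an integer $J>2^{11}\epsilon^{-12}$. By Azuma's inequality, except with exponentially small probability, a fraction at least $\epsilon^4/16$ of the steps is successful in each of the ranges $2^{-l}k<j\le2^{1-l}k$, $l\le J$. If also $|P_Vb|>\epsilon$, each range decreases $|P_jb|^2$ by at least $2^{-11}\epsilon^{12}$ for large $k$. This contradicts $|b|\le1$ and proves (A.3).

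**Step 2: A partition of low complexity.** For bounded $h$, let $\Lambda_h=\nu(h\,yy^T)$. Let $Q$ be the integral operator on $L^2(\nu)$ with kernel $\langle y,y'\rangle^2/k$. For real $h$,

$$
\langle h,Qh\rangle=\|\Lambda_h\|_F^2/k .
$$

The kernel is symmetric and nonnegative, and its row integrals are at most 1. Thus $Q$ is a contraction on $L^\infty$ and on $L^2$. By (A.2), its squared Hilbert–Schmidt norm is at most $kc(\nu)=o(k)$, so only $o(k)$ eigenvalues exceed any fixed $\epsilon$. Consequently $\{Qh:|h|\le1\}$ is small.

Choose a net in this set with mesh $o(1)$ and cardinality $e^{o(k)}$. Let $\mathcal C$ consist of the whole space and the sets $\{f>l/k\}$, for $f$ in the net and integers $|l|\le k$. Then $|\mathcal C|=e^{o(k)}$. Approximating $Qh$ by a member of the net, and that member by its level sets, gives

$$
\|\Lambda_h\|_F^2/k\le3\max_{C\in\mathcal C}|\nu(h1_C)|+o(1), \tag{A.4}
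$$

uniformly over real $h$ with $|h|\le1$.

Let $\mathcal P_m$ be the family of partitions generated by at most $m$ members of $\mathcal C$. Put $e_v(y)=e^{i\langle y,v\rangle}$ and

$$
D_m=\min_{\mathcal B\in\mathcal P_m}\int\|e_v-\nu(e_v\mid\mathcal B)\|^2\,dv,
$$

where $dv$ is the uniform probability on the unit ball of $V$. The numbers $ED_m$ lie in $[0,1]$ and decrease in $m$. By applying the pigeonhole principle to a slowly growing list of powers of 2, we can choose a deterministic $m=m_k$ such that

$$
E(D_m-D_{2m})\to0,\qquad m\log|\mathcal C|+2^m\log k=o(k). \tag{A.5}
$$

Let $\mathcal B$ attain $D_m$. If $\mathcal B'\in\mathcal P_{2m}$ refines $\mathcal B$, the function $v\mapsto\|\nu(e_v\mid\mathcal B')-\nu(e_v\mid\mathcal B)\|$ is 1-Lipschitz. By Pythagoras' theorem, its mean square on the unit ball of $V$ is at most $D_m-D_{2m}$. Since $s$ is fixed,

$$
\Delta:=\sup_{\mathcal B'}\ \sup_{v\in V,\,|v|\le1}\|\nu(e_v\mid\mathcal B')-\nu(e_v\mid\mathcal B)\|\to0\quad\text{in probability}. \tag{A.6}
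$$

Let $a$ be complex, $\mathcal B$-measurable and of modulus at most 1. For $v$ in the unit ball of $V$, put

$$
h=ae_v,\qquad h_0=a\,\nu(e_v\mid\mathcal B). \tag{A.7}
$$

Then $|\nu\{(h-h_0)1_C\}|\le\Delta$ for all $C\in\mathcal C$. Apply (A.4) to the real and imaginary parts of $(h-h_0)/2$. We obtain a deterministic sequence $\epsilon_k\to0$ such that, with probability tending to one, all pairs (A.7) satisfy

$$
\|\Lambda_{h-h_0}\|_F^2\le\epsilon_kk. \tag{A.8}
$$

**Step 3: The error vectors form a small set.** Let $\mathcal T\subset\mathbb C^k$ be the deterministic set of all vectors

$$
\beta=\nu(hy)-i\Lambda_{h_0}v
$$

of the following form. The vector $v$ is any point of the unit ball of $\mathbb R^k$. The functions $a$ and $h_0$ have modulus at most 1 and are constant on the cells of some partition in $\mathcal P_m$. Finally, $h=ae_v$ and (A.8) holds. This set is uniformly bounded, and we show that it is small.

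Fix $L\ge1$, let $g\sim N(0,I_k/k)$, and define the decoder

$$
\mathsf D(x)=\nu\big(a\,e^{i\langle y,x\rangle+L^2|y|^2/(2k)}\,y\big)-i\Lambda_{h_0}x .
$$

It depends on $a$ and $h_0$, but not otherwise on $v$. With

$$
\mathcal R(y)=e^{iL\langle y,g\rangle+L^2|y|^2/(2k)}-1-iL\langle y,g\rangle,
$$

direct substitution gives

$$
\mathsf D(v+Lg)-\beta=iL\Lambda_{h-h_0}g+\nu(h\mathcal Ry).
$$

For $\varrho=\langle y,y'\rangle/k$, a Gaussian integral gives $E_g\{\mathcal R(y)\overline{\mathcal R(y')}\}=e^{L^2\varrho}-1-L^2\varrho$. Its absolute value is at most $e^{L^2}\varrho^2$. By (A.2) and (A.8),

$$
E_g|\mathsf D(v+Lg)-\beta|^2\le2L^2\epsilon_k+2e^{L^2}c(\nu)^{1/2}\to0 .
$$

Round the values of $a$ and $h_0$ in the decoder to a grid of mesh $1/k$. This changes $\mathsf D(x)$ by $O\{(e^{L^2/2}+|x|)/k\}$ and, by (A.5), leaves only $e^{o(k)}$ decoders.

Fix $\epsilon>0$. For large $k$, each $\beta\in\mathcal T$ has a rounded decoder for which the set $\{x:|\mathsf D(x)-\beta|<\epsilon\}$ has probability at least $1/2$ under $N(v,L^2I_k/k)$. The likelihood ratio of this distribution to $N(0,L^2I_k/k)$ has second moment at most $e^{k/L^2}$. By Cauchy–Schwarz, the set has probability at least $e^{-k/L^2}/4$ under $N(0,L^2I_k/k)$.

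These sets are disjoint for $2\epsilon$-separated vectors that share a decoder. The $2\epsilon$-packing number of $\mathcal T$ is therefore at most $e^{k/L^2+o(k)}$. Since $L$ is arbitrary, $\mathcal T$ is small.

**Step 4: Conditional normality.** Let $\mathcal T^*$ be the closed convex hull of the vectors $\pm\operatorname{Re}\beta$ and $\pm\operatorname{Im}\beta$, $\beta\in\mathcal T$. Let $\beta^\#$ denote the point of $\mathcal Z$ nearest to $\beta\in\mathcal T^*$. The vectors $\beta^\#$ form a small subset of $\mathcal Z$, and $|\beta^\#-b|\le|\beta-b|$ for $b\in\mathcal Z$. For a unit vector $v\in V$, the minimax theorem gives

$$
\begin{aligned}
\min_{|w|\le1}\ \max_{b\in\mathcal Z,\,\beta\in\mathcal T^*}\{\langle v-w,b\rangle+\langle w,\beta\rangle\}
&=\max_{b,\beta}\{\langle v,b\rangle-|b-\beta|\}\\
&\le\max_\beta\langle v,\beta^\#\rangle .
\end{aligned}
$$

The right side tends to zero in probability, by (A.3). Thus, for the basis $v_1,\dots,v_s$ of $V$, there are vectors $w_1,\dots,w_s$ of norm at most 1 with

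$$
\nu(|\langle y,v_l-w_l\rangle|)\to0,\qquad\sup_{\beta\in\mathcal T}|w_l^T\beta|\to0 \tag{A.9}
$$

in probability.

Let $W=(\langle y,v_l\rangle)_{l\le s}$. Let $F$ be the conditional distribution of $W$ given $\mathcal B$, with characteristic function $\widehat F$. Define the matrix $S$ by $S_{lj}=\nu(\langle y,w_l\rangle W_j\mid\mathcal B)$. Both $F$ and $S$ are functions of the cell containing $y$.

For $|\theta|\le1$, take $v=\sum_l\theta_lv_l$ in (A.7). With probability tending to one, all the resulting vectors $\beta$ lie in $\mathcal T$. By the first part of (A.9), uniformly in $a$,

$$
w_l^T\beta=-i\,\nu\big[a\{\partial_l\widehat F(\theta)+\widehat F(\theta)(S\theta)_l\}\big]+o_p(1).
$$

Using the second part and optimizing over $a$, we obtain

$$
\nu\big(|\nabla\widehat F(\theta)+\widehat F(\theta)S\theta|\big)\to0\quad\text{in probability}. \tag{A.10}
$$

Let $\Gamma_k$ be the distribution of $(F,S)$ under $\nu$, where $F$ ranges over integrable distributions with the metric $d$. We have $\nu(\int|x|^2dF)\le s$ and $\nu(|S_{lj}|)\le1$, so the random measures $\Gamma_k$ take values in a compact set. Pass to a subsequence along which they converge in distribution to $\Gamma$.

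The expression inside (A.10) is continuous in $(F,S)$. Hence, almost surely, $\Gamma$-almost every $(F,S)$ satisfies $\nabla\widehat F(\theta)=-\widehat F(\theta)S\theta$ for all rational $\theta$ in the unit ball, and so throughout the ball. Integration along rays gives $\widehat F(\theta)=\exp(-\theta^TS\theta/2)$ there. A characteristic function that agrees with a normal one near zero is normal. Thus $F=N(0,\Sigma)$ for some $\Sigma\ge0$.

The limit of $\pi$ is therefore $\int N(0,\Sigma)\,d\Gamma$, and $\bar\Sigma=\int\Sigma\,d\Gamma\le I_s$ by Fatou's lemma. For $s=1$ this limit belongs to $\mathcal K_1$. Assume from now on that $s\ge2$.

**Step 5: An exchangeability relation.** Draw further independent observations $Z_1,\dots,Z_s$ from $\nu$, and let $(F_i,W_i)$ be the value of $(F,W)$ at $Z_i$. Let $U$ be the plane in $V$ orthogonal to $Z_3,\dots,Z_s$, and let $u$ be a unit vector in $U$ orthogonal to $Z_1$. Then $u$ is the normal to the $k-1$ independent observations

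$$
Y_1,\dots,Y_{k-s},Z_1,Z_3,\dots,Z_s. \tag{A.11}
$$

Let $\mathcal G$ be the convex hull of all $\pm1$-valued functions that are constant on the cells of some member of $\mathcal P_m$. It is deterministic, and by (A.5) it has $e^{o(k)}$ generators. Put $T_v=\operatorname{Re}e_v$. Let $\bar T_v$ be the point of $\mathcal G$ nearest to $T_v$, and let $\widetilde T_v=\nu(T_v\mid\mathcal B)$, which also belongs to $\mathcal G$.

For a unit vector $v\in V$, (A.6) gives $\langle T_v-\widetilde T_v,f\rangle\le\Delta$ for every generator $f$, and hence for every $f\in\mathcal G$. The nearest point property then gives

$$
\|\bar T_v-\widetilde T_v\|^2\le\langle T_v-\widetilde T_v,\bar T_v-\widetilde T_v\rangle\le\Delta .
$$

Parameterize the unit circle of $U$ by arc length $\vartheta$, and let $\phi_\vartheta=\bar T_{v(\vartheta)}-\widetilde T_{v(\vartheta)}$. This is a 2-Lipschitz curve in a finite-dimensional subspace of $L^2(\nu)$. Pointwise in $y$, $\sup_\vartheta\phi_\vartheta^2$ is at most its average over $\vartheta$ plus $2\int|\phi_\vartheta\,\partial_\vartheta\phi_\vartheta|\,d\vartheta$. Therefore

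$$
\nu\big(\sup_\vartheta\phi_\vartheta^2\big)=O(\Delta+\Delta^{1/2}).
$$

The observations $Z_1$ and $Z_2$ are independent of this curve. So, although $u$ depends on $Z_1$,

$$
\bar T_u(Z_i)-\operatorname{Re}\widehat F_i(u)\to0\quad\text{in probability},\qquad i=1,2, \tag{A.12}
$$

where $u$ is expressed in the basis of $V$ in the second term.

For each fixed integer $p\ge0$, the function $\bar T_u^{\,p}$ is a convex combination of products of $p$ generators. There are $e^{o(k)}$ such products. By Hoeffding's inequality and a union bound, the average of $\bar T_u^{\,p}$ over (A.11) is $m_p+o_p(1)$, where $m_p=\nu(\bar T_u^{\,p})$. Now $\bar T_u$ is a symmetric function of the observations (A.11), and $Z_2$ is independent of them. Hence

$$
E\{\bar T_u(Z_1)^p\,\bar T_u(Z_2)^q\}=E(m_pm_q)+o(1), \tag{A.13}
$$

and the leading term is symmetric in $p$ and $q$.

Pass to a further subsequence along which $\Gamma_k$, $U$, $u$ and all the $(F_i,W_i)$ converge jointly in distribution. We keep the same symbols for the limits, which have these properties:

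- Given $\Gamma$, the pairs $(F_i,W_i)$ are i.i.d., with $F_i=N(0,\Sigma_i)$ drawn from $\Gamma$ and $W_i$ drawn from $F_i$.
- The first two pairs are conditionally independent of $U$ given $\Gamma$.
- We have $u\in U$, $u\perp W_1$ and $U\perp W_i$ for $i\ge3$.

Put $q_i=u^T\Sigma_iu$. By (A.12) and (A.13), the joint moments of $e^{-q_1/2}$ and $e^{-q_2/2}$ are symmetric. Thus

$$
(q_1,q_2)\ \text{and}\ (q_2,q_1)\ \text{have the same distribution}. \tag{A.14}
$$

**Step 6: The covariance matrices are proportional.** Let $\Sigma_i'$ be the restriction of the quadratic form $\Sigma_i$ to $U$, for $i=1,2$. Conditionally on $\Gamma$, $U$, $\Sigma_1$ and $\Sigma_2$, the vector $P_UW_1$ is $N(0,\Sigma_1')$, and it is orthogonal to $u$. It follows that, almost surely, $q_1>0$ exactly when $\Sigma_1'$ has rank 2. By (A.14),

$$
P(q_2>0)=P(\operatorname{rank}\Sigma_1'=2)=P(\operatorname{rank}\Sigma_2'=2).
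$$

Since rank 2 implies $q_2>0$, we conclude that $q_2>0$ exactly when $\Sigma_2'$ has rank 2.

If $\Sigma_2'$ has rank 1, then $q_2=0$, so $P_UW_1$ lies in the range of $\Sigma_2'$ almost surely. Hence $\Sigma_1'$ is a multiple of $\Sigma_2'$. The case in which $\Sigma_1'$ has rank 1 follows because $(\Sigma_1',\Sigma_2')$ is exchangeable.

Now restrict to the event that both ranks are 2, which is $\{q_1>0,q_2>0\}$. There $u$ has the direction of an $N(0,\Sigma_1'^{-1})$ vector. Thus $q_2/q_1$ is distributed as

$$
\alpha=\lambda_1\cos^2\varphi+\lambda_2\sin^2\varphi,
$$

where $\lambda_1,\lambda_2$ are the eigenvalues of $\Sigma_1'^{-1}\Sigma_2'$ and $\varphi$ is an independent uniform angle. Interchanging the two matrices shows that $\alpha$ has the same distribution as

$$
\alpha'=\lambda_1^{-1}\cos^2\varphi+\lambda_2^{-1}\sin^2\varphi .
$$

By (A.14), it also has the same distribution as $1/\alpha$. Jensen's inequality gives $\alpha'\ge1/\alpha$. Ordered random variables with the same distribution are equal almost surely, so $\lambda_1=\lambda_2$.

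In all cases $\Sigma_1'$ and $\Sigma_2'$ are linearly dependent. They are conditionally i.i.d. given $(\Gamma,U)$. Therefore, almost surely, the restriction to $U$ of $\Gamma$-almost every $\Sigma$ is a multiple of the restriction of $\bar\Sigma$.

On the event that $W_1,\dots,W_s$ are linearly independent, let $b_1,\dots,b_s$ be their dual basis. On this event $\bar\Sigma>0$ and $U=\operatorname{span}(b_1,b_2)$. By exchangeability of the $W_i$ given $\Gamma$, the proportionality holds on every plane $\operatorname{span}(b_i,b_j)$. The factor on that plane equals $b_i^T\Sigma b_i/b_i^T\bar\Sigma b_i$, and likewise with $j$ in place of $i$, so it is the same for all planes. Hence $\Gamma$-almost every $\Sigma$ is a multiple of $\bar\Sigma$.

This last conclusion concerns $\Gamma$ alone. Unless the limit of $\pi$ is carried by a hyperplane, linear independence has positive probability given $\Gamma$. Thus the limit of $\pi$ belongs to $\mathcal K_s$ almost surely. The argument applies to every subsequence, and $d(\pi,\mathcal K_s)\le\sqrt s$, so the lemma follows. ∎

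### A.3. Proof of Proposition 3.1

Fix $\epsilon\in(0,1)$. By Lemma 3.2, there are $k_0$ and $\delta$ such that the expected distance in that lemma is at most $\epsilon^2$ whenever $k\ge k_0$ and the collision index is at most $\delta$. Apply Lemma 3.1 with these constants.

In case (i), $\pi$ is within $\epsilon+(s\epsilon)^{1/2}$ of the point mass at zero.

In case (ii), multiplying a draw from $\nu$ by $\epsilon^{1/2}$ gives a distribution in $\mathcal D_k^\circ$ with the same collision index. The part of $\pi$ arising from $\mathcal A$, once normalized, is therefore within expected distance $\epsilon^{3/2}$ of $\mathcal K_s$. The remaining part lies within $\epsilon$ of the origin. Since $\mathcal K_s$ is preserved by mixing with the point mass at zero, the conditional expectation of $d(\pi,\mathcal K_s)$ is at most $\epsilon^{3/2}+\epsilon$.

The exceptional event contributes $o(1)$ uniformly in $\mu$. Let $n\to\infty$ and then $\epsilon\to0$. ∎

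### A.4. Proof of Lemma 4.1

Let $\mathsf E=\{\|A^{-1}\|^2\le n/t^2\}$. Fix $q\ge2$ and let $n\ge2q$. For $i\le q$, let $Y_i$ be the projection of $X_i$ onto the orthogonal complement of $X_{q+1},\dots,X_n$. In that space, $(Y_i)_{i\le q}$ and $(R_i)_{i\le q}$ are dual bases.

Let $\rho_i$ be the squared length of the projection of $R_i$ onto $\operatorname{span}(R_l:l\le q,\ l\ne i)$. Duality gives

$$
|R_i|^2=|Y_i|^{-2}+\rho_i,
$$

and the squared sine of the angle between $Y_i$ and the span of the other $Y_l$ is $1/(1+\rho_i|Y_i|^2)$.

For a projection $\Pi$ of rank $q-1$ we have $\sum_{i\le n}|\Pi R_i|^2\le(q-1)\|A^{-1}\|^2$. Take $\Pi$ to be the projection onto $\operatorname{span}(R_2,\dots,R_q)$. Exchangeability of the indices $1,q+1,\dots,n$ gives $E(1_{\mathsf E}\rho_1)\le2q/t^2$. Hence, for $B>0$,

$$
P(\mathsf E,\ \max_{i\le q}\rho_i>B)\le2q^2/(Bt^2).
$$

Put $\ell=\lceil q^{2/3}\rceil$ and $\mathcal J=\{i\le q:|Y_i|^{-2}\ge2\ell B\}$. Suppose that $\max_i\rho_i\le B$ and $|\mathcal J|\ge\ell$. The unit vectors $Y_i/|Y_i|$ for the first $\ell$ indices in $\mathcal J$ then have Gram determinant at least $\{1+1/(2\ell)\}^{-\ell}\ge1/2$.

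Given $X_{q+1},\dots,X_n$ and $\mathcal J$, these unit vectors are i.i.d. in dimension $q$. Their second moment matrix has trace 1. By the Cauchy–Binet formula, the expected Gram determinant is $\ell!$ times the $\ell$th elementary symmetric function of its eigenvalues. By Maclaurin's inequality, this is at most

$$
\ell!\binom q\ell q^{-\ell}\le e^{-\ell(\ell-1)/(2q)} .
$$

Finally, if $\rho_i\le B$ and $|R_i|^2>(2\ell+1)B$, then $i\in\mathcal J$. Averaging over $i\le q$ and using Markov's inequality for the determinant,

$$
P\{\mathsf E,\ |R_1|^2>(2\ell+1)B\}\le\frac\ell q+2e^{-\ell(\ell-1)/(2q)}+\frac{2q^2}{Bt^2}.
$$

Choose first $q$ and then $B$ large. ∎

### A.5. Proof of Proposition 4.1

For $\epsilon\in(0,1/4)$, let $K_\epsilon=\{z\ge0:((z_i-\epsilon)_+)_{i\le r}\in K\}$. These sets are compact and decreasing, and they shrink to $K$ as $\epsilon\downarrow0$.

Replacing each row $X$ by $(1-n^{-4})^{1/2}X+n^{-2}g$, with $g$ an independent standard normal vector, puts its distribution in $\mathcal D_n^\circ$. It changes every $\sqrt n\,\sigma_i$ by $o_p(1)$, uniformly in $\mu$. As $K$ may be replaced by $K_\epsilon$, it suffices to consider a sequence $\mu_n\in\mathcal D_n^\circ$.

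Let $\mathsf E_n$ be the event in the proposition, and pass to a subsequence along which $P(\mathsf E_n)$ converges to its upper limit. Since $K$ is compact, $\mathsf E_n$ implies $\sqrt n\,\sigma_1\ge t$ for some fixed $t>0$.

*Sampling the inverse.* Put $\eta=\epsilon^5/(3r^2)$. By Lemma 4.1, choose $L$ so that $P(\mathsf E_n,|R_1|>L)\le\epsilon\eta$ for large $n$. Fix $s\ge\max(r,L^4/\epsilon^3)$, and define

$$
B_j=\frac1j\sum_{i\le j}R_iR_i^T\,1\{|R_i|\le L\}.
$$

Then $B_n\le(nA^TA)^{-1}$. Given the unordered rows, $B_s$ is the mean of a sample drawn without replacement from the terms of $B_n$. Hence $E\|B_s-B_n\|_F^2\le L^4/s\le\epsilon^3$.

Using Lemma 4.1 again, choose $L'$ so that $P(\mathsf E_n,\max_{i\le s}|R_i|>L')\le\epsilon$ for large $n$. By Markov's and Weyl's inequalities, the following statements hold on $\mathsf E_n$, apart from an event of probability at most $3\epsilon$:

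- $\max_{i\le s}|R_i|\le L'$;
- $|R_i|\le L$ for at least $(1-\eta)s$ of the indices $i\le s$;
- $(\lambda_i(B_s))_{i\le r}\in K_\epsilon$.

Let $V$ be the orthogonal complement of $X_{s+1},\dots,X_n$. Let $M$ be the $s\times s$ matrix whose rows are the coordinates of $P_VX_1,\dots,P_VX_s$. These rows are conditionally i.i.d. with distribution $\pi$, and the columns of $M^{-1}$ are the coordinates of $R_1,\dots,R_s$.

The three statements imply that $M\in\mathcal M$, where $\mathcal M$ is the set of invertible matrices with the following two properties. The columns of $M^{-1}$ have norm at most $L'$. For some coordinate projection $\Pi$ of rank at least $(1-\eta)s$,

$$
\big(\lambda_i(s^{-1}M^{-1}\Pi M^{-T})\big)_{i\le r}\in K_\epsilon .
$$

The set $\mathcal M$ is closed among all $s\times s$ matrices, because the inverses are bounded. Along a further subsequence, $(\pi,M)$ converges in distribution to $(\pi_\infty,M_\infty)$, and

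$$
\lim P(\mathsf E_n)\le P(M_\infty\in\mathcal M)+3\epsilon. \tag{A.15}
$$

By Proposition 3.1 and Fatou's lemma, $\pi_\infty\in\mathcal K_s\cap\mathcal D_s$ almost surely. Given $\pi_\infty$, the rows of $M_\infty$ are independent draws from it.

*Comparison with the Gaussian matrix.* Condition on $\pi_\infty$. If it is carried by a hyperplane, then $M_\infty\notin\mathcal M$. Otherwise we may write

$$
M_\infty=DG_s\Sigma^{1/2},\qquad0<\Sigma\le I_s,\qquad D=\operatorname{diag}(\omega_1,\dots,\omega_s),
$$

where the $\omega_i$ are i.i.d., independent of $G_s$, and $E\omega_i^2=1$.

Let $O\in\mathbb R^{s\times r}$ contain the left singular vectors of $G_s$ for its $r$ smallest singular values. With random signs, $O$ is a uniformly distributed orthonormal frame independent of $D$. When $M_\infty$ is invertible, the Courant–Fischer theorem and $\Sigma^{-1}\ge I_s$ give

$$
\lambda_i(M_\infty^{-1}\Pi M_\infty^{-T})\ge\sigma_i^{-2}(G_s)\,\lambda_r\{O^T\Pi(D^2+\epsilon I_s)^{-1}O\},\qquad i\le r. \tag{A.16}
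$$

The diagonal entries of $(D^2+\epsilon I_s)^{-1}$ are i.i.d. and bounded by $1/\epsilon$. By Jensen's inequality their mean is at least $1/(1+\epsilon)$. Chebyshev's inequality therefore shows that, for large $s$,

$$
O^T(D^2+\epsilon I_s)^{-1}O\ge(1-2\epsilon)I_r
$$

with probability at least $1-\epsilon$, uniformly over the distribution of the $\omega_i$.

Let $O_1,\dots,O_s$ be the rows of $O$. Omitting at most $\eta s$ of them changes the matrix on the left by at most $\epsilon^{-1}(\eta s\sum_i|O_i|^4)^{1/2}$ in spectral norm. Since $E(s\sum_i|O_i|^4)\le3r^2$, the choice of $\eta$ makes this at most $\epsilon$ with probability at least $1-\epsilon$.

Thus, with probability at least $1-2\epsilon$, the last factor in (A.16) is at least $1-3\epsilon$ for every admissible $\Pi$. As $K_\epsilon$ is decreasing, (A.15) yields

$$
\lim P(\mathsf E_n)\le P\Big\{\Big(\frac{1-3\epsilon}{s\,\sigma_i^2(G_s)}\Big)_{i\le r}\in K_\epsilon\Big\}+5\epsilon
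$$

for all large $s$. Let $s\to\infty$, using the Gaussian limit of Section 2.1 and the fact that $K_\epsilon$ is closed. Then let $\epsilon\downarrow0$. The sets $(1-3\epsilon)^{-1}K_\epsilon$ shrink to $K$, and the proposition follows. ∎
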